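\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newcommand{\bZ}{{\mathbf Z}}
\newcommand{\bR}{{\mathbf R}}
\newcommand{\hZ}{\tfrac12{\mathbf Z}}
\newcommand{\e}{\epsilon}
\newcommand{\s}{\sigma}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Uniform simplicity of the groups $G_\rho$]
{A short proof of uniform simplicity, and of some other properties,
of the left orderable groups $G_\rho$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fedorynski and Lodha showed that the finitely generated left-orderable groups
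$G_\rho$ of Hyde and Lodha are uniformly simple. We give a short proof which starts
from the generators, uses no earlier theorem about $G_\rho$, and lowers the number of
conjugates required from $69984$ to $16$. We also give brief proofs of their results
that $G_\rho$ is not finitely presentable, is not inner amenable, has property (FA)
but not property (T), and has vanishing first $\ell^2$-Betti number.
\end{abstract}

\maketitle

\section{Introduction}

The countable groups that embed in $\mathrm{Homeo}^+(\bR)$ are exactly the
left-orderable ones. In $1980$ Rhemtulla asked whether such a group can be both
finitely generated and simple. Hyde and Lodha \cite{HL} showed that it can, by
attaching a simple group $G_\rho$ on six generators to each quasi-periodic labelling
$\rho$ of $\hZ$ (see Section \ref{Prel}). Related examples were then found by
Matte Bon and Triestino \cite{MBT}. Fedorynski and Lodha \cite{FL} proved five
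theorems on the structure of $G_\rho$, and this note gives simpler proofs of them.
Throughout, $\rho$ is an arbitrary quasi-periodic labelling.

We say that a group is \emph{$N$-uniformly simple} if, whenever $\beta\neq e$, each
of its elements is a product of at most $N$ conjugates of $\beta^{\pm1}$. Our main
concern is the following.

\begin{theorem}\label{main}
$G_\rho$ is $16$-uniformly simple.
\end{theorem}

The proof in \cite{FL} gives $N=8\cdot12\cdot3^6=69984$. It rests on the global
characterisation of the elements of $G_\rho$ by Hyde, Lodha, Navas and Rivas
\cite{HLNR}, on the decomposition of elements into decorated atoms, and on the uniform
simplicity of the derived subgroup $F'$ of Thompson's group \cite{GG}. Two elements
must be placed in a common direct sum of copies of $F'$, with all coordinates
nontrivial, and the coordinates are then sorted by sign patterns.

We use none of this. We do not assume that $G_\rho$ is simple either, so its
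simplicity is proved again. A single compression statement, Proposition
\ref{compress}, is applied to both of the elements $\alpha,\beta$ being compared.
For $\alpha$, it gives a factorisation into four commutators. For $\beta$, it moves
the entries of each commutator into a set that $\beta$ displaces, which makes that
commutator a product of four conjugates of $\beta^{\pm1}$. The proof is complete at the end of
Section \ref{US}, and it quotes only the perfectness and the transitivity properties
of $F'$.

The general plan of fragmenting and then displacing is that of Burago, Ivanov and
Polterovich \cite{BIP} and of Gal and Gismatullin \cite{GG}. The splitting of
$\alpha$ into two factors appears in \cite{HLNR,FL}, and \cite{FL} also uses a
compression followed by a double commutator to treat $\beta$. The elements of Section
\ref{Special} are versions of the special elements of \cite{HL,HLNR}, and the use of
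commutators to intersect supports comes from those papers; see also \cite{MBT}. The
role of the infinite dihedral group was pointed out by Le Boudec and Matte Bon
\cite{LBMB}. We use it to replace the induction on words in \cite{HLNR} by the
invariance of a Boolean algebra.

That construction works for all labellings at once, and this is the key to the next result.

\begin{theorem}\label{notfp}
$G_\rho$ is not finitely presentable.
\end{theorem}

As in \cite{MBT,FL}, we compare $\rho$ with a periodic labelling. The proof in
\cite{FL} then appeals to simplicity, to the description of isolated marked groups,
and to the vanishing of second bounded cohomology. We instead exhibit a relation that
holds for $\rho$ and fails for the periodic labelling.

Recall that properties (T) and (FA) ask for a global fixed point in every isometric
action on, respectively, a real Hilbert space and a simplicial tree.

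\begin{theorem}\label{TFA}
$G_\rho$ has property \textup{(FA)} but not property \textup{(T)}.
\end{theorem}

The failure of (T) is deduced in \cite{MBT,FL} from Shalom's openness theorem and a
theorem on circle actions. We write down an action without fixed points, by averaging
along the line the classical breakpoint cocycle (see \cite[Section 4.2]{LMT} for its
use on the circle).

A \emph{mean} on a set is a finitely additive probability measure defined on all
subsets. An \emph{inner amenable} group carries an atomless mean invariant under
conjugation.

\begin{theorem}\label{notinner}
The only conjugation-invariant mean on $G_\rho$ is the point mass at $e$. In
particular, $G_\rho$ is not inner amenable.
\end{theorem}

Like \cite{FL}, we use the boundaries of supports, but we need neither free subgroups
nor any analysis of centralisers. Finally, we have:

\begin{theorem}\label{betti}
$\beta_1^{(2)}(G_\rho)=0$.
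\end{theorem}

For Theorem \ref{betti} and for (FA) we apply the same general criteria as \cite{FL},
and only their verification is different. We do not revisit the description in
\cite{FL} of the groups attached to periodic labellings.

\section{Preliminaries}\label{Prel}

Homeomorphisms act on the right. We write $g^h=h^{-1}gh$, $[g,h]=g^{-1}g^h$ and
$\Supp(g)=\{x: x\cdot g\neq x\}$.

A homeomorphism between intervals is \emph{dyadic} if it is piecewise of the form
$x\mapsto2^kx+q$ with $k\in\bZ$ and $q\in\bZ[\frac12]$, with a locally finite set of
breakpoints, all in $\bZ[\frac12]$. Thompson's group $F$ consists of the dyadic
homeomorphisms of $[0,1]$. By a \emph{dyadic interval} we mean a nondegenerate compact
interval with endpoints in $\bZ[\frac12]$. For such an interval $I$, let $F'_I$ be the
group of dyadic homeomorphisms of $\bR$ whose support has closure in the interior of
$I$. We use the following standard facts \cite{CFP}. Each $F'_I$ is perfect, and
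$F'_{[0,1]}$ is the derived subgroup $F'$. Any two dyadic intervals in the interior of
$I$ are related by a dyadic homeomorphism, and every such homeomorphism extends to an
element of $F'_I$.

The next lemma is also well known. The argument for (2) is from \cite{BIP}.

\begin{lemma}\label{Fprime}
Let $I$ be a dyadic interval.
\begin{enumerate}
\item $F'_I$ is generated by elements whose supports have diameter less than $\frac14$.
\item Each $f\in F'_I$ is a product of two commutators in $F'_I$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $N$ be the subgroup these elements generate, and let $f$ be supported in an
interval $[x,y]$ interior to $I$. As long as $y-x\geq\frac14$, some generator of $N$
fixes $x$ and moves $y$ to the left by at least $\frac18$. So $f^h\in N$ for some
$h\in N$, and $f\in N$.

(2) Write $f=c_0\cdots c_m$ with $c_i=[u_i,v_i]$, where all $u_i,v_i$ are supported in
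a compact interval $J$ interior to $I$. Choose $t\in F'_I$ moving $J$ off itself, so
that the intervals $J\cdot t^i$ are pairwise disjoint. Then
$c=\prod_i c_i^{t^i}=[\prod_i u_i^{t^i},\prod_i v_i^{t^i}]$ is a commutator. Put
$p_i=c_i\cdots c_m$ and $y=\prod_{i=1}^m p_i^{t^{i-1}}$. Both $fy^t$ and $cy$ equal
$\prod_{i=0}^m p_i^{t^i}$, so $f=c\,[y^{-1},t]$.
\end{proof}

We now recall the groups of \cite{HL}.

\begin{definition}
A \emph{labelling} is a map $\s$ on $\hZ$ with values in $\{a,a^{-1}\}$ on $\bZ$ and
in $\{b,b^{-1}\}$ on $\bZ+\frac12$. We read it as a bi-infinite word. It is
\emph{quasi-periodic} if each finite subword occurs in all sufficiently long subwords,
and the formal inverse of each finite subword is again a subword.
\end{definition}

For $t\in\hZ$, call $[t-\frac12,t+\frac12]$ a \emph{cell} and $[t,t+\frac12]$ a
\emph{half-cell}. Given $f\in F$, let $\lambda_\s(f)$ act on each cell with centre
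$t\in\bZ+\frac12$ as $f$, transported by the isometry from $[0,1]$ that preserves
orientation if $\s(t)=b$ and reverses it if $\s(t)=b^{-1}$. Define $\pi_\s(f)$ in the
same way from the cells with centre in $\bZ$ and the letters $a^{\pm1}$.

\begin{definition}
Fix $\nu_1,\nu_2,\nu_3\in F$ as in \cite{HL}. Thus $\nu_1$ commutes with
$x\mapsto1-x$, has support $(0,\frac14)\cup(\frac34,1)$ and moves its points towards
$\frac12$, while $\nu_2,\nu_3$ generate the subgroup of elements supported in
$[\frac1{16},\frac{15}{16}]$. The group $G_\s$ is generated by the six elements
$\lambda_\s(\nu_i),\pi_\s(\nu_i)$. For a word $w$ in six letters and their inverses,
$w_\s\in G_\s$ denotes its value on these generators.
\end{definition}

Each element of $F'$ is conjugated into $\langle\nu_2,\nu_3\rangle$ by a power of
$\nu_1$, so $F'\leq\langle\nu_1,\nu_2,\nu_3\rangle$. We abbreviate
$G_\rho,\lambda_\rho,\pi_\rho$ to $G,\lambda,\pi$.

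Let $\Omega$ be the space of all labellings with the product topology. Its clopen
subsets are those defined by a condition on finitely many letters. Let $D$ be the group
of maps $x\mapsto\pm x+n$ with $n\in\bZ$. It is generated by the reflections in $0$
and $\frac12$, and it permutes the half-cells simply transitively. We put
$E=[0,\frac12]$. The group $D$ acts on $\Omega$ on the left by
\[
(d\s)(t)=\s(t\cdot d)^{\sgn d},
\]
where $\sgn d$ is $1$ for translations and $-1$ for reflections. Checking on
generators, we get
\begin{equation}\label{equiv}
w_{d\s}=d\,w_\s\,d^{-1}.
\end{equation}
A generator moves a point by less than $1$, in a way determined by one letter at
distance at most $\frac12$ from that point. Hence
\begin{equation}\label{local}
x\cdot w_\s\text{ depends only on the letters of $\s$ within distance $|w|$ of $x$.}
\end{equation}
For a clopen set $C\subseteq\Omega$ we write $D_C=\{d\in D: d\rho\in C\}$.

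\begin{lemma}\label{basic}
The following hold.
\begin{enumerate}
\item If $C$ is clopen and contains $\rho$, then $D_C$ contains a reflection, and for
each $x\in\bR$ the set $x\cdot D_C$ meets every sufficiently long interval.
\item For $g\in G$ and a bounded set $J\subset\bR$, there is a clopen set $C\ni\rho$
such that $x\cdot dg=x\cdot gd$ for all $x\in J$ and $d\in D_C$.
\item If $g\in G\setminus\{e\}$, then $\Supp(g)$ has a boundary point, and there is a
dyadic interval $J$ such that $J$ and $J\cdot g$ are disjoint and lie in the interior
of the same half-cell.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For some integer $r$, the set $C$ contains all labellings that agree with $\rho$
on $[-r,r]$. Let $W$ be the word that $\rho$ spells there. An occurrence of $W$ or
$W^{-1}$ in $\rho$ is centred at an integer $m$, and shows that $x\mapsto m+x$ or
$x\mapsto m-x$, respectively, lies in $D_C$. Now apply quasi-periodicity.

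(2) This is immediate from \eqref{equiv} and \eqref{local}.

(3) Let $x\in\Supp(g)$. By (1) and (2) there is a reflection $d$ with
$x\cdot dg=x\cdot gd$, so $g$ moves $x$ and $x\cdot d$ in opposite directions. Hence
$g$ has a fixed point, and $\Supp(g)$ has a boundary point $p$. If $y\in\Supp(g)$ is
close to $p$, then $y$ and $y\cdot g$ are close to $p$ and on the same side of it, so
they are interior to the same half-cell. Take $J$ to be a small interval around $y$.
\end{proof}

\section{Special elements}\label{Special}

Let $f$ be a dyadic homeomorphism of $\bR$ with bounded support, let $C$ be clopen,
and let $\s\in\Omega$. If the conjugates $f^d$ with $d\in D$ and $d\s\in C$ have
pairwise disjoint supports, we denote their product by $f_{C,\s}$. Informally, it acts
as $f$ wherever the labelling looks like a member of $C$. It is always defined when
$f\in F'_E$. Directly from the definition,
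\begin{equation}\label{shift}
f_{C,\s}=(dfd^{-1})_{dC,\s}\qquad\text{for all }d\in D.
\end{equation}

\begin{proposition}\label{special}
Let $C\subseteq\Omega$ be clopen.
\begin{enumerate}
\item For each $f\in F'_E$ there is a word $w$ such that $w_\s=f_{C,\s}$ for all
$\s\in\Omega$.
\item If $I$ is a dyadic interval and the intervals $I\cdot d$, $d\in D_C$, have
pairwise disjoint interiors, then $f_{C,\rho}\in G$ for all $f\in F'_I$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $f_C$ for the function $\s\mapsto f_{C,\s}$, and call it \emph{realised} if it
is given by a single word. The realised functions form a group. Call $C$ \emph{good}
if it satisfies (1).

Let $Q$ be either of the cells $[0,1]$ and $[-\frac12,\frac12]$, both of which contain
$E$. Let $s$ be the reflection in its centre, and let $A$ be either of the two sets of
labellings with a prescribed letter at that centre. Then $\Omega=A\sqcup sA$. For
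$h\in F'_Q$, the map $h_{A,\s}$ acts on each cell in $Q\cdot D$ as a copy of $h$,
oriented according to the central letter. So it equals $\lambda_\s(h')$ or
$\pi_\s(h')$ for some $h'\in F'$ independent of $\s$, and $h_A$ is realised. In
particular, $A$ and $sA$ are good. Moreover,
\begin{equation}\label{slide}
\text{if $C\subseteq A$ is good, then $f_C$ is realised for every $f\in F'_Q$.}
\end{equation}
Indeed, if we choose $h\in F'_Q$ with $f^h\in F'_E$, then
$f_C=h_A\,(f^h)_C\,h_A^{-1}$.

For $f,g\in F'_E$ we have
\[
f_\Omega=f_Af_{sA},\qquad f_{\Omega\setminus C}=f_\Omega f_C^{-1},\qquad
[f,g]_{C\cap C'}=[f_C,g_{C'}].
\]
Since $F'_E$ is perfect, the good sets form a Boolean algebra. If $C\subseteq A$ is
good and $f\in F'_E$, then $f_{sC}=(sfs)_C$ is realised, by \eqref{shift} and
\eqref{slide}. Splitting an arbitrary good set along $A$ and $sA$, we see that $s$
preserves goodness. The two choices of $s$ generate $D$, and the $D$-translates of the
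sets $A$ generate the algebra of clopen sets. This proves (1).

In (2), the map $f\mapsto f_{C,\rho}$ is a homomorphism on $F'_I$. By Lemma
\ref{Fprime}(1) we may assume that the closure of $\Supp(f)$ is interior to a cell,
and by \eqref{shift} that this cell is one of the two cells $Q$. Then $f_{C,\rho}$ is
the product of $f_{C\cap A,\rho}$ and $f_{C\cap sA,\rho}$, which lie in $G$ by (1) and
\eqref{slide}.
\end{proof}

Let $\Gamma$ be the group of elements of $G$ that fix a neighbourhood of $\hZ$
pointwise, and put
\[
V_\e=\{x\in\bR:\dist(x,\hZ)\geq\e\}.
\]

\begin{cor}\label{twocomm}
Each $\gamma\in\Gamma$ is a product of two commutators of elements of $G$ that are
supported in $V_\e$ for some $\e>0$.
\end{cor}

\begin{proof}
Write $\gamma=w_\rho$. By \eqref{local}, the restriction of $w_\s$ to $E$ takes
finitely many values as $\s$ varies, each on a clopen set. Let $C_1,\dots,C_n$ be
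those of these sets that meet the orbit $D\rho$. As $w_{d\rho}=d\gamma d^{-1}$ is the
identity near $\hZ$, the value on $C_i$ is given by some $f_i\in F'_E$. So $\gamma$
agrees with $f_i^d$ on $E\cdot d$ whenever $d\in D_{C_i}$. Hence $\gamma$ is the image
of $(f_1,\dots,f_n)$ under the homomorphism
\[
(F'_E)^n\to G,\qquad(g_1,\dots,g_n)\mapsto\textstyle\prod_i(g_i)_{C_i,\rho}
\]
supplied by Proposition \ref{special}. Every element of the image is supported in some
$V_\e$. Apply Lemma \ref{Fprime}(2) in each coordinate.
\end{proof}

\section{Uniform simplicity}\label{US}

Call a set \emph{recurrent} if it has the form $J\cdot D_C$, where $J$ is a nonempty
open interval and $C$ is a clopen set containing $\rho$.

\begin{proposition}\label{compress}
For each recurrent set $U$ and each $\e>0$, there is $g\in G$ with
$V_\e\cdot g\subseteq U$.
\end{proposition}

\begin{proof}
Let $U=J\cdot D_C$. Choose $n\in\bZ$ and $k\in\pi(F')$ with $n\cdot k\in J$. After
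shrinking $\e$ and $C$, which only strengthens the claim, we may assume that
$\e<\frac14$ and, by Lemma \ref{basic}(2), that $k$ maps $(n-\e,n+\e)\cdot d$ into
$J\cdot d$ for all $d\in D_C$. So it is enough to map $V_\e$ into the open
$\e$-neighbourhood of the set $M=n\cdot D_C\subseteq\bZ$.

Cut $\bR$ at the points of $M$ and at the midpoints between consecutive points of $M$.
The pieces have endpoints in $\hZ$, and by Lemma \ref{basic}(1) only finitely many
lengths $\ell$ occur. Each piece has exactly one endpoint in $M$, so it can be written
uniquely as $[0,\ell]\cdot d$ with $d\in D$ and $0\cdot d\in M$. A given $d$ arises in
this way, for a given $\ell$, exactly when
\[
\{j\in\bZ\cap[0,2\ell]: j\cdot d\in M\}=\{0,2\ell\}.
\]
Now $j\cdot d\in M$ if and only if $d'(d\rho)\in C$ for one of the two elements
$d'\in D$ with $n\cdot d'=j$. This is a clopen condition on $d\rho$. Hence there is a
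clopen set $C_\ell$ such that the pieces of length $\ell$, written as above, are the
intervals $[0,\ell]\cdot d$ with $d\in D_{C_\ell}$.

Choose $f_\ell\in F'_{[0,\ell]}$ with $(\ell-\e)\cdot f_\ell<\e$. By Proposition
\ref{special}(2), the finite product $\prod_\ell(f_\ell)_{C_\ell,\rho}$ lies in $G$.
The part of $V_\e$ in the piece $[0,\ell]\cdot d$ is contained in
$[\e,\ell-\e]\cdot d$, and this product maps it into $(0,\e)\cdot d$, as required.
\end{proof}

\begin{cor}\label{conj}
If $\alpha\in G$ fixes a nonempty open interval pointwise, then $\alpha$ is conjugate
in $G$ to an element of $\Gamma$.
\end{cor}

\begin{proof}
By Lemma \ref{basic}(2), $\alpha$ fixes a recurrent set $U$ pointwise. Take $h\in F'$
supported in $(\frac14,\frac34)$ with $\frac12\cdot h=\frac58$. Then
$\lambda(h)\pi(h)$ maps $\hZ$ into $V_{1/8}$, so Proposition \ref{compress} gives
$g\in G$ with $(\hZ)\cdot g\subseteq U$. The element $g\alpha g^{-1}$ fixes pointwise
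the open set $U\cdot g^{-1}$, which contains $\hZ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\alpha,\beta\in G\setminus\{e\}$.

\smallskip
{\bf Step 1}: \emph{$\alpha$ is a product of four conjugates of commutators $[u,v]$,
where $u,v\in G$ are supported in some $V_\e$.}

Apply Lemma \ref{basic}(3) to $\alpha$, obtaining an interval $J$. Since $J$ and
$J\cdot\alpha$ are interior to one half-cell, some $\alpha_2\in\lambda(F')$ agrees
with $\alpha$ on $J$. Then $\alpha_1=\alpha\alpha_2^{-1}$ fixes $J$ pointwise, and
$\alpha_2$ fixes a neighbourhood of $0$ pointwise. Apply Corollaries \ref{conj} and
\ref{twocomm} to both factors of $\alpha=\alpha_1\alpha_2$.

\smallskip
{\bf Step 2}: \emph{each such commutator is a product of four conjugates of
$\beta^{\pm1}$.}

Now let $J$ be the interior of an interval given by Lemma \ref{basic}(3) for $\beta$,
let $C$ be given by Lemma \ref{basic}(2) for $\beta$ and $J$, and put $U=J\cdot D_C$.
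Then $U\cdot\beta=(J\cdot\beta)\cdot D_C$. This set is disjoint from $U$, because $J$
and $J\cdot\beta$ are disjoint and interior to one half-cell, and $D$ permutes the
half-cells freely. By Proposition \ref{compress} we may conjugate $u,v$ simultaneously
so that they are supported in $U$. Then $u^\beta$ commutes with $u$ and $v$. Since
$[\beta,u]=(u^\beta)^{-1}u$, we get
\[
[u,v]=[[\beta,u],v]=(\beta^{-1})^u\,\beta\,(\beta^{-1})^v\,\beta^{uv}.
\]

Together, the two steps express $\alpha$ as a product of $16$ conjugates of
$\beta^{\pm1}$.
\end{proof}

\section{Proof that $G_\rho$ is not finitely presented}

\begin{proof}[Proof of Theorem \ref{notfp}]
If $G$ is finitely presentable, it has a presentation on its six generators with
relators of length at most some integer $r$. By quasi-periodicity there is an integer
$p>0$ with $\rho(t+p)=\rho(t)$ for $|t|\leq r$. So there is a $p$-periodic labelling
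$\s$ that agrees with $\rho$ on $[-r,p+r]$. If $w$ is a relator, then $w_\s$ is the
identity on $[0,p]$ by \eqref{local}, and it commutes with translation by $p$ by
\eqref{equiv}. Thus $w_\s=e$. It follows that $w_\rho=e$ implies $w_\s=e$ for every
word $w$.

We claim that $\s$ is not in the closure of $D\rho$. Otherwise $\rho$ has arbitrarily
long $p$-periodic subwords, and each subword of $\rho$ occurs in one of them, so
$\rho$ is $p$-periodic. By Lemma \ref{basic}(1), there is a reflection $d$ such that
$d\rho$ agrees with $\rho$ on $[0,p]$, and hence everywhere. This is impossible, since
$d$ inverts the letter at its fixed point.

So some clopen set $C\ni\s$ is disjoint from $D\rho$. Take $f\in F'_E\setminus\{e\}$
and the word $w$ of Proposition \ref{special}(1). Then $w_\rho=f_{C,\rho}=e$, while
$w_\s=f_{C,\s}\neq e$, a contradiction.
\end{proof}

\section{Proof that $G_\rho$ does not have Kazhdan's property (T)}

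\begin{proof}[Proof of Theorem \ref{TFA}, failure of \textup{(T)}]
Let $\mathcal V$ be the space of functions $\varphi\colon\bR\to\bR$ for which
$\sum_{x\in[n,n+1]}\varphi(x)^2$ is bounded independently of $n\in\bZ$. Fix a
nonprincipal ultrafilter $\omega$ on the positive integers, and define a positive
semidefinite form on $\mathcal V$ by
\[
\langle\varphi,\psi\rangle=\lim_{N\to\omega}\frac1{2N}\sum_{|x|\leq N}\varphi(x)\psi(x).
\]
Put $(g\varphi)(x)=\varphi(x\cdot g)$. Each $g\in G$ moves points a bounded distance,
so it preserves $\mathcal V$ and changes the sums above by a bounded amount. Thus it
preserves the form.

Let $c_g(x)=\log_2g'(x^+)-\log_2g'(x^-)$. The chain rule gives $c_{gh}=c_g+gc_h$.
Since $c_g\in\mathcal V$ for the generators, the same holds for all $g\in G$. So
$\varphi\mapsto g\varphi+c_g$ defines an affine isometric action of $G$ on the Hilbert
space obtained from $\mathcal V$ by dividing out the null vectors and completing.

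Take $f\in F'\setminus\{e\}$ and $x_0=\inf\Supp(f)$. Then $c_f(x_0)\neq0$, and
\[
\|c_{\lambda(f^m)}\|^2=\sum_{x\in(0,1)}c_{f^m}(x)^2\geq c_{f^m}(x_0)^2=m^2c_f(x_0)^2.
\]
So the orbit of $0$ is unbounded, and the action has no fixed point.
\end{proof}

\section{Proof that $G_\rho$ is not inner amenable}

We follow the standard method of pushing a conjugation-invariant mean forward to a
$G$-set that has no invariant mean (see \cite{BH}).

\begin{proof}[Proof of Theorem \ref{notinner}]
For $g\neq e$, let $P_g$ be the boundary of $\Supp(g)$. It is locally finite, because
$g$ is piecewise linear. By Lemma \ref{basic} it contains $p\cdot D_C$ for some point
$p$ and some clopen set $C\ni\rho$, so it is unbounded in both directions. Hence there
is an increasing bijection $\bZ\to P_g$, unique up to a translation of $\bZ$. Fix one
translation-invariant mean on $\bZ$, and let $m_g$ be its image under this bijection,
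regarded as a mean on $\bR$. Each $h\in G$ maps $P_g$ increasingly onto $P_{g^h}$, so
$m_{g^h}(B\cdot h)=m_g(B)$ for all $B\subseteq\bR$.

If the theorem fails, then restricting and normalising gives a conjugation-invariant
mean $\mu$ on $G\setminus\{e\}$. Then $m(B)=\int m_g(B)\,d\mu(g)$ is a $G$-invariant
mean on $\bR$. Let $B=\bZ+[\frac14,\frac34]$, and choose $f\in F'$ with
$\frac14\cdot f>\frac34$. The images of $B$ under the powers of $\lambda(f)$ are
pairwise disjoint, so $m(B)=0$. Using $\pi(f)$ we get $m(B+\frac12)=0$. But these two
sets cover $\bR$.
\end{proof}

\section{Proof that $\beta_1^{(2)}(G_\rho)=0$}

The next lemma serves both this section and the following one.

\begin{lemma}\label{gens}
$G$ has a finite generating set $S\not\ni e$ such that, for all $s,s'\in S$, there is a
nonempty open interval $J\subset E$ with $J\cdot D$ fixed pointwise by $s$ and $s'$.
\end{lemma}

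\begin{proof}
The element $\lambda(\nu_1)$ commutes with $D$ and is the identity near
$\bZ+\frac12$, so it lies in $\pi(F')$. Likewise $\pi(\nu_1)\in\lambda(F')$. As
$\nu_2,\nu_3\in F'$, the groups $\lambda(F')$ and $\pi(F')$ generate $G$. By Lemma
\ref{Fprime}(1), so do finitely many nontrivial elements $\lambda(f),\pi(f)$ with
$\Supp(f)$ of diameter less than $\frac14$. Each of these is supported in $I\cdot D$
for some compact interval $I\subset E$ of length less than $\frac14$, and two such
intervals cannot cover $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{betti}]
A group generated by a finite list of elements of infinite order, in which consecutive
elements commute, has cost one and hence vanishing first $\ell^2$-Betti number
\cite{Gab1,Gab2}. List the elements of $S$. Between consecutive ones $s,s'$ insert
$f_{\Omega,\rho}$, where $f\in F'_E\setminus\{e\}$ is supported in the interval $J$ of
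Lemma \ref{gens}. This element commutes with $s$ and $s'$. Since $G$ is torsion-free,
the criterion applies.
\end{proof}

\section{Property \textup{(FA)}}

We use Serre's criterion \cite[I.6.5, Corollary 2]{Serre}: if a group with a finite
generating set $S$ acts on a tree without inversions, and $s$ and $ss'$ have fixed
points for all $s,s'\in S$, then the group has a global fixed point.

\begin{proof}[Proof of Theorem \ref{TFA}, property \textup{(FA)}]
Let $G$ act on a tree. There are no inversions, since $G$ has no subgroup of index
two. By Serre's criterion, Lemma \ref{gens} and Corollary \ref{conj}, it suffices to
show that no $\gamma\in\Gamma$ is hyperbolic.

By Lemma \ref{basic}(2), $\gamma$ is the identity on a recurrent set $U$. By Corollary
\ref{twocomm} and Proposition \ref{compress}, some conjugate $\gamma^g$ is a product of
commutators of elements supported in $U$, and these elements commute with $\gamma$. If
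$\gamma$ were hyperbolic, its centraliser would act on its axis by translations, so
$\gamma^g$ would fix the axis pointwise. This is impossible for a conjugate of a
hyperbolic element.
\end{proof}

\end{document}
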